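\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\k{\Bbbk}
\def\l{\lambda}
\def\a{\alpha}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\sl{\mathfrak{sl}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\id{\mathrm{id}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Quiver Hecke algebras via geometric Lie algebra actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

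\begin{abstract}
Cautis and Kamnitzer asked whether every geometric categorical action of a simply-laced Kac-Moody algebra is a 2-representation in the sense of Khovanov-Lauda and Rouquier. We prove this, over any field and for any Dynkin diagram without isolated vertices, provided that the weights are bounded above. The only obstruction is a degree three cohomology class on a cubical complex of weights, and we show that the components of this complex are contractible. An example built from rational elliptic surfaces shows that the answer is negative without the hypothesis on weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two ways to make a Kac-Moody algebra $\g$ act on derived categories of coherent sheaves. Both begin with varieties $Y(\l)$ indexed by weights, and with functors $\E_i,\F_i$ satisfying the relations of $\g$ up to isomorphism. A 2-representation, as defined by Chuang-Rouquier \cite{CR}, Rouquier \cite{R} and Khovanov-Lauda \cite{KL}, adds natural transformations which obey the relations of a quiver Hecke algebra. The general structure theory depends on these transformations, but for coherent sheaves they are hard to write down. A geometric categorical action, as defined by Cautis-Kamnitzer \cite{CK}, adds a deformation of each $Y(\l)$ instead. Such actions exist on cotangent bundles of partial flag varieties \cite{CK} and on Nakajima quiver varieties \cite{CKL2}.

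For $\sl_2$, Cautis-Kamnitzer-Licata \cite{CKL1} showed that a geometric action is a 2-representation. The same statement for general $\g$ is expected in \cite{CK} and is posed there as an open problem.

The closest earlier result is due to Cautis \cite{C}. He works with $(\g,\theta)$ actions, whose deformation axioms are weaker than those of a geometric action. He obtains the quiver Hecke relations exactly for $\sl_n$, and in other types after dividing by an ideal of ``transient'' 2-morphisms. His definition also restricts the set of weights. For instance, if $\l+\a_i$ and $\l+\a_j$ are distinct weights, then $\l$ and $\l+\a_i+\a_j$ must be weights. This fails for the adjoint representation in rank at least three, although he remarks that it could be avoided with more work.

In this paper we show that the expectation of \cite{CK} is correct whenever the weights are bounded above (Theorem \ref{thm:main}). No quotient is needed, the field is arbitrary, and the parameters of the quiver Hecke algebra are determined by the geometry. The hypothesis holds for all integrable actions in finite type, and for the actions on quiver varieties. We also show that the expectation is false in general (Theorem \ref{thm:counter}).

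The relations involving at most two simple roots always hold. The braid relation for three distinct simple roots holds only up to a scalar, and these scalars form a 3-cocycle on a cubical complex whose vertices are the weights. When the weights are bounded above, a Morse function contracts each component of this complex. In the counterexample the complex contains a 3-torus on which the cocycle is non-trivial.

The method of bounding spaces of maps by adjunction comes from \cite{CKL1,CK,C}. The plan of first proving the braid relation up to scalars and then rescaling, and the use of mates to detect non-vanishing, appear in \cite{C}. Our obstruction is analogous to the familiar one for group actions on categories (see \cite{FZ,BO}).

\section{Definitions and Main Results}

In this section we recall the two kinds of action and state our results.

\subsection{Notation}
Let $\k$ be any field. Let $\Gamma$ be a finite graph with no loops, no multiple edges and no isolated vertices. (For connected graphs the last condition only excludes $\sl_2$.) Fix a total order on its vertex set $I$. For $i\ne j$ let $d_{ij}\in\{0,1\}$ be the number of edges joining $i$ and $j$.

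Let $\g$ be the associated Kac-Moody algebra, with weight lattice $X$, linearly independent simple roots $\a_i$, fundamental weights $\Lambda_i$ and invariant form $\la\cdot,\cdot\ra$. We write
$$\l_i=\la\l,\a_i\ra,\qquad \a_S=\sum_{s\in S}\a_s,\qquad Q_+=\sum_{i}\Z_{\ge0}\a_i,\qquad \h'=\bigoplus_i\k\Lambda_i.$$

\subsection{Geometric categorical $\g$ actions}
We use the definition of \cite[Section 2.2]{CK} in its first order form \cite[Remark 2.1]{CK}. An action with flat deformations over $\h'$ gives one of this form by restriction. The data are smooth varieties $Y(\l)$ for $\l\in X$, Fourier-Mukai kernels
$$\sE_i^{(r)}(\l)\in D(Y(\l)\times Y(\l+r\a_i)),\qquad \sF_i^{(r)}(\l)\in D(Y(\l+r\a_i)\times Y(\l)),$$
and linear maps $\h'\to H^1(Y(\l),T_{Y(\l)})$. For a kernel $A$ and $v\in\h'$, let $\partial_v(A)\in\Ext^2(A,A)$ be the obstruction to deforming $A$ when both factors are deformed in the direction $v$ \cite{HT}. It is called $c_{v,v}(A)$ in \cite{CK}. Writing $*$ for convolution and $H^\star$ for cohomology centred in degree zero, the conditions are as follows.
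\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Hom spaces are finite dimensional, and $\End(\O_{Y(\l)})=\k$ if $Y(\l)\neq\emptyset$.
\item The kernels $\sE_i^{(r)}$ and $\sF_i^{(r)}$ are sheaves.
\item The right and left adjoints of $\sE_i^{(r)}(\l)$ are $\sF_i^{(r)}(\l)[\pm r(\l_i+r)]$ respectively.
\item $\mathcal H^*(\sE_i*\sE_i^{(r)})\cong\sE_i^{(r+1)}\otimes H^\star(\p^r)$.
\item If $\l_i\ge0$ then $\sE_i*\sF_i\cong\sF_i*\sE_i\oplus\mathcal P$ on $Y(\l)$, where $\mathcal H^*(\mathcal P)\cong\O_\Delta\otimes H^\star(\p^{|\l_i|-1})$. If $\l_i\le0$ the same holds with $\sE_i$ and $\sF_i$ exchanged.
\item The map $\id*\partial_{\Lambda_i}(\sE_i):\sE_i*\sE_i[-1]\to\sE_i*\sE_i[1]$ is an isomorphism on $\mathcal H^0$. (This is the reformulation given in \cite[Section 2.3]{CK}.)
\item Project to $Y(\l)$ the supports of the non-zero kernels $\sE_i^{(r)}(\l)$ if $\l_i\ge0$, or $\sE_i^{(r)}(\l-r\a_i)$ if $\l_i\le0$. None of these images is contained in one with larger $r$.
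\item $\sE_i*\sE_j*\sE_i\cong\sE_i^{(2)}*\sE_j\oplus\sE_j*\sE_i^{(2)}$ if $d_{ij}=1$, and $\sE_i*\sE_j\cong\sE_j*\sE_i$ if $d_{ij}=0$.
\item $\sF_j*\sE_i\cong\sE_i*\sF_j$ if $i\ne j$.
\item $\partial_v(\sE_i)=0$ if $\la v,\a_i\ra=0$.
\item Let $d_{ij}=1$ and let $T_{ij}$ span $\Hom(\sE_i*\sE_j[-1],\sE_j*\sE_i)$. Then $\partial_v(\operatorname{Cone}T_{ij})=0$ if $\la v,\a_i+\a_j\ra=0$.
\end{enumerate}
The space in (xi) has dimension at most one. When it is zero, we read the condition with $T_{ij}=0$.

We call $\l$ a {\bf weight} if $Y(\l)\ne\emptyset$. As in \cite{CK}, all actions are integrable: each line $\l+\Z\a_i$ contains finitely many weights. The weights are {\bf bounded above} if they lie in a finite union of cones $\Lambda-Q_+$. The $\k^\times$-equivariant actions of \cite[Section 2.4]{CK} are also allowed, in which case $[1]\{-1\}$ plays the role of $[1]$.

\subsection{The 2-category of kernels}\label{sec:K}
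We write convolution as juxtaposition, $\one_\l$ for the diagonal of $Y(\l)$, and $\Hom^d$ for maps of degree $d$. Horizontal composition of odd maps involves Koszul signs, which we remove as follows.

Choose $\epsilon_i:X\to\Z/2$ so that $\epsilon_i(\l+\a_j)-\epsilon_i(\l)$ is $d_{ij}$ for $j<i$ and $0$ otherwise. Shift $\sE_i(\l)$ by $\epsilon_i(\l)$ and $\sF_i(\l)$ by $\epsilon_i(\l)+\l_i+1$, and call the results $\E_i\one_\l$ and $\one_\l\F_i$. Between their composites keep only the maps which are now even, but record their original degrees. The adjunctions, the isomorphisms above, and the maps $\partial_v$ and $T_{ij}$ are all kept. Adding formal shifts, sums and summands gives a graded 2-category $\K$ with the ordinary interchange law.

\subsection{Main results}
An action of the quiver Hecke algebra consists of dots $x_i\in\End^2(\E_i\one_\l)$ and crossings $\tau_{ij}\in\Hom^{-\la\a_i,\a_j\ra}(\E_i\E_j\one_\l,\E_j\E_i\one_\l)$. On a composite of $\E$s, numerical subscripts will refer to positions, counted from the left. If $d_{ij}=1$, put $t_{ij}=1$ for $i<j$ and $t_{ij}=-1$ for $i>j$. The relations are:
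\begin{enumerate}
\item[(R1)] $\tau_1x_1-x_2\tau_1=x_1\tau_1-\tau_1x_2=\delta_{ij}$ on $\E_i\E_j$.
\item[(R2)] On $\E_i\E_j$, the square $\tau_1^2$ equals $0$ if $i=j$, equals $1$ if $d_{ij}=0$, and equals $t_{ij}(x_1-x_2)$ if $d_{ij}=1$.
\item[(R3)] On $\E_i\E_j\E_k$, the difference $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ equals $t_{ij}$ if $i=k$ and $d_{ij}=1$, and is zero otherwise.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Consider a geometric categorical $\g$ action whose weights are bounded above, and put $x_i=\partial_{\Lambda_i}(\E_i)$. Then there are crossings satisfying {\rm (R1)--(R3)}, and the action extends to a 2-representation of the Khovanov-Lauda-Rouquier 2-category of $\g$. The crossings are unique up to conjugation by scalar automorphisms of the kernels $\E_i\one_\l$.
\end{Theorem}

\begin{Theorem}\label{thm:counter}
Let $\Gamma$ be a disjoint union of six triangles. There is a geometric categorical $\g$ action on smooth complex projective varieties whose kernels carry no action of a quiver Hecke algebra of type $\Gamma$, for any choice of parameters, dots and crossings.
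\end{Theorem}

The graph in Theorem \ref{thm:counter} is disconnected, and the deformations are constructed only to first order. We do not know whether there is such an example with a connected graph.

\section{Example: rational elliptic surfaces}

In this section we prove Theorem \ref{thm:counter}. We first construct an action whose weights form a grid, and then twist a product of three copies of it.

\subsection{An action with a loop of weights}
Let $Z\to\p^1$ be a rational elliptic surface with two fibres of type $I_3$, for example the blow-up of the base points of the Hesse pencil. Let $C_1,C_2,C_3$ and $C_4,C_5,C_6$ be the components of these fibres. Their dual graph $\Gamma_0$ is a pair of triangles, with null roots $\delta=\a_1+\a_2+\a_3$ and $\delta'=\a_4+\a_5+\a_6$. The sheaves $\sG_i=\O_{C_i}(-1)$ are spherical.

Put $L=\Z\delta+\Z\delta'$. Let $Y_0(\l)$ be $Z$ if $\l\in L$, a point if $\l$ is congruent modulo $L$ to a real root, and empty otherwise. The kernels $\sE_i,\sF_i$ between $Z$ and a point are $\sG_i$. All kernels between two points are $\C$.

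For two vertices of the same triangle, this is a union of copies of the action attached to an $A_2$ configuration of curves in \cite[Section 2.5]{CK}. For $i,j$ in different triangles, a composite of $\sE_i$ or $\sF_i$ with $\sE_j$ or $\sF_j$ either meets an empty variety or equals $R\Gamma(\sG_i\otimes\sG_j)=0$. This gives all the conditions which do not involve deformations.

\begin{Lemma}
The obstruction map $H^1(T_Z)\to\bigoplus_{i=1}^6\Ext^2(\sG_i,\sG_i)$ is surjective.
\end{Lemma}
\begin{proof}
Up to sign, this is the natural map to $\bigoplus_iH^1(N_{C_i/Z})$. Put $C=\bigcup C_i$. The cokernel embeds in $H^2(T_Z(-\log C))$, which is dual to $H^0(\Omega^1_Z(\log C)\otimes\omega_Z)$. We have $H^0(\Omega^1_Z)=0$, and the classes of the $C_i$ satisfy exactly one linear relation. By the residue sequence, $H^0(\Omega^1_Z(\log C))$ is spanned by the pullback of a logarithmic form on $\p^1$. This form does not vanish along a smooth fibre $f$. Since $\omega_Z\cong\O_Z(-f)$, the lemma follows.
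\end{proof}

Trivialize $\omega_Z$ away from a smooth fibre. For every simple sheaf $\sG$ supported on $C$, the trace of Serre duality then identifies $\Ext^2(\sG,\sG)$ with $\C$. By the lemma we can choose $\h'\to H^1(T_Z)$ so that the obstruction class of $\sG_i$ in the direction $v$ has trace $\la v,\a_i\ra$. We use this deformation for every $\l\in L$.

Condition (x) is now clear. Condition (vi) says that $\partial_{\Lambda_i}(\sG_i)$ maps $\Ext^0(\sG_i,\sG_i)$ onto $\Ext^2(\sG_i,\sG_i)$, which is true. A cone in (xi) is either a kernel between points, or a non-split extension $\sG$ between $\sG_i$ and $\sG_j$. Such a $\sG$ is simple. Traces of obstruction classes are additive in exact sequences, so its obstruction class has trace $\la v,\a_i+\a_j\ra$. This proves (xi).

Let $\gamma$ be the closed path of weights $0\to\delta\to\delta+\delta'\to\delta'\to0$. Each of its four sides consists of three edges, which in the increasing direction are $\a_1,\a_2,\a_3$ or $\a_4,\a_5,\a_6$.

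\subsection{Twisting a triple product}
Let $\Gamma$ consist of three copies of $\Gamma_0$, and put
$$Y(\l^1,\l^2,\l^3)=Y_0(\l^1)\times Y_0(\l^2)\times Y_0(\l^3)\times\p^1,$$
where $\p^1$ is not deformed. Let $g(z)=-z$ and $h(z)=1/z$. The autoequivalences
$$\Phi_1=g_*,\qquad \Phi_2=h_*,\qquad \Phi_3=\O(1)\otimes(\cdot)$$
of $D(\p^1)$ commute up to isomorphism, and their kernels are sheaves.

Attach an integer $n$ to every edge $\l\to\l+\a_i$ between weights of $Y_0$. If $i=1$, then $\l\in m\delta'+\Z\a_1+\Z\a_2+\Z\a_3$ for a unique $m$, and we put $n=m$. Otherwise we put $n=0$. The $a$th copy of $\Gamma_0$ acts on the $a$th factor as before, and trivially on the other two factors $Y_0$. On $\p^1$ its kernels $\sE_i^{(r)}$ and $\sF_i^{(r)}$ act by $\Phi_a^{rn}$ and $\Phi_a^{-rn}$.

In a relation involving a single triangle, all terms are multiplied by the same power of $\Phi_a$. Relations between the two triangles of one copy still read $0=0$. Kernels from different copies commute up to isomorphism. So this is again a geometric categorical action.

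\subsection{Failure of the braid relation}
Suppose a quiver Hecke algebra acts. Whatever its parameters, the crossings between different copies of $\Gamma_0$ are invertible, and they satisfy the braid relation on three strands from three different copies.

Consider the cubical torus $\gamma\times\gamma\times\gamma$. On $\gamma$, the integer $n$ is $1$ on one edge and $0$ on all the others. On each square of the torus there is a standard commutation isomorphism $\sigma$. On the factors $Y_0$ it is the canonical one. On $\p^1$ it is the identity if one of the two exponents is zero. Otherwise it comes from the equality $gh=hg$, or from a fixed lift $\tilde g$ or $\tilde h$ to $\O(1)$. The kernels involved have only scalar endomorphisms, so on each square the crossing is $c\sigma$ for some $c\in\C^\times$.

The maps $\sigma$ satisfy the braid relation on every cube where some exponent is zero. On the one remaining cube, the two sides are given by the lifts $\tilde g\tilde h$ and $\tilde h\tilde g$ of $gh$. These differ by $-1$, since the matrices of $g$ and $h$ anticommute. Hence the coboundary of the 2-cochain $c$ equals $-1$ on one cube and $1$ on all the others. But a coboundary takes the value $1$ on the fundamental class of the torus. This contradiction proves Theorem \ref{thm:counter}.

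\section{Preliminaries}

From now on we fix an action whose weights are bounded above. In this section we collect the properties of $\K$ that we need, and bound some spaces of maps.

\subsection{Some basic relations}
Write $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and let $\bigoplus_{[n]}$ denote the corresponding sum of shifts. The following facts are contained in the definition together with Propositions 4.2 and 4.3, Lemma 4.5 and Corollary 4.6 of \cite{CK}.
\begin{enumerate}
\item[(K1)] The right and left adjoints of $\E_i\one_\l$ are $\one_\l\F_i\la\pm(\l_i+1)\ra$ respectively.
\item[(K2)] $\E_i\F_i\one_\l\cong\F_i\E_i\one_\l\oplus\bigoplus_{[\l_i]}\one_\l$ if $\l_i\ge0$, and symmetrically if $\l_i\le0$. Also $\E_i\F_j\cong\F_j\E_i$ for $i\ne j$.
\item[(K3)] $\E_i\E_i^{(r)}\cong\bigoplus_{[r+1]}\E_i^{(r+1)}$, and the isomorphisms of (viii) hold.
\item[(K4)] All spaces $\Hom^d$ are finite dimensional. Let $i\ne j$ and $a,b\ge0$. The graded spaces $\End(\E_i^{(a)}\E_j^{(b)}\one_\l)$ and $\Hom(\E_i^{(a)}\E_j^{(b)}\one_\l,\E_j^{(b)}\E_i^{(a)}\one_\l)$ vanish below degrees $0$ and $ab\,d_{ij}$ respectively, and have dimension at most one in those degrees.
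\end{enumerate}

By (K2), if $\mu_k\ge n\ge 1$ then a shift of $\one_\mu$ is a summand of $\E_k^n\F_k^n\one_\mu$. If $\mu_k\le-n$, then a shift of $\one_\mu$ is a summand of $\F_k^n\E_k^n\one_\mu$. In particular the set of weights is invariant under the Weyl group. The case $n=1$ gives the following lemma.

\begin{Lemma}\label{lem:faithful}
Let $f$ be a non-zero 2-morphism between 1-morphisms from $\l$ to $\mu$. Then $\F_kf\ne0$ if $\mu_k\ge1$, and $\E_kf\ne0$ if $\mu_k\le-1$. Similarly $f\E_k\ne0$ if $\l_k\ge1$, and $f\F_k\ne0$ if $\l_k\le-1$. \qed
\end{Lemma}

\subsection{Role of the deformation}
The compatibility of obstruction classes with convolution \cite[Section 2.3]{CK} gives $\partial_v(A)=\theta_vA-A\theta_v$. Here $\theta_v\in\End^2(\one_\l)$ is the obstruction to deforming the diagonal when only one factor is deformed. So $\partial_v$ commutes with all 2-morphisms and satisfies the Leibniz rule. By (x) we have $\partial_v(\E_i)=\la v,\a_i\ra x_i$.

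\begin{Lemma}\label{lem:deform}
Let $i\ne j$.
\begin{enumerate}
\item Every map $\E_i\E_j\one_\l\to\E_j\E_i\one_\l$ commutes with $x_i$ and with $x_j$.
\item If $d_{ij}=1$, there is a map $T':\E_j\E_i\one_\l\to\E_i\E_j\one_\l$ of degree one such that both $T'T_{ij}$ and $T_{ij}T'$ equal $x_i-x_j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
On either composite we have $x_i=\partial_{\Lambda_i}$ and $x_j=\partial_{\Lambda_j}$. This proves (1).

For (2), take $v=\Lambda_i-\Lambda_j$. Since $\partial_v$ is induced by maps of kernels, it lifts to a natural transformation on a dg enhancement. Therefore $\partial_v(\operatorname{Cone}T_{ij})$ is represented by a triangular matrix whose two diagonal entries represent $x_i-x_j$. By (xi) this matrix is null-homotopic. Let $T'$ be the component of a null-homotopy which goes from $\E_j\E_i$ to $\E_i\E_j$. The zero entry of the matrix shows that $T'$ is closed, and the diagonal entries give the two identities.
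\end{proof}

\subsection{Weights}
Let $J\subset I$ be connected and not of finite type. By \cite[Theorem 4.3]{K} we can fix $u_J=\sum_{k\in J}u_k\a_k$, with all $u_k$ positive integers, such that $\la u_J,\a_k\ra\le0$ for $k\in J$. This inequality then holds for all $k\in I$. If $J$ is a triangle we take $u_J=\a_J$.

\begin{Lemma}\label{lem:level}
Every weight $\l$ satisfies $\la\l,u_J\ra\ge0$, with equality only if $\l_k=0$ for all $k\in J$.
\end{Lemma}
\begin{proof}
Starting from $\l$, repeatedly apply a simple reflection from $J$ which raises the weight. Since the weights are bounded above, this stops at some $\l^+\in\l+Q_+$ with $\l^+_k\ge0$ for $k\in J$. Then $\la\l,u_J\ra\ge\la\l^+,u_J\ra\ge0$. In the case of equality, $\l^+$ is fixed by the Weyl group of $J$, so $\l=\l^+$.
\end{proof}

\subsection{Spaces of maps}
Put $P(A,B)=\sum_dq^d\dim\Hom^d(A,B)$. If the indicated $\E_s$ has source $\l$, then (K1) gives
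\begin{equation}\label{eq:adj}
P(A,\F_sB)=q^{\l_s+1}P(\E_sA,B),\qquad P(A\E_s,B)=q^{\l_s+1}P(A,B\F_s).
\end{equation}
Both formulas also hold with the two arguments of $P$ exchanged throughout.

Fix a three-element set $S\subset I$, and let $e_s$ be the number of neighbours of $s$ in $S$. For a word $w$, write $\E_w$ for the corresponding composite. For orderings $u,w$ of $S$, put $P_\nu(u,w)=P(\one_\nu\E_u,\one_\nu\E_w)$. Inequalities between series are meant coefficientwise.

\begin{Lemma}\label{lem:move}
Let $u's$ and $w=w_1sw_2$ be orderings of $S$, and let $b$ be the number of neighbours of $s$ in $w_2$. Then
$$P_\nu(u's,w)\le q^bR+q^{2\nu_s+e_s}P_{\nu+\a_s}(su',w)$$
for some $R\in\Z_{\ge0}[[q]]$. The same holds with the arguments of $P$ exchanged.
\end{Lemma}
\begin{proof}
The source $\l=\nu-\a_S$ has $\l_s=\nu_s-2+e_s$. By \eqref{eq:adj} and (K2), the left side equals $q^{\l_s+1}P(\E_{u'},\E_{w_1}\E_s\F_s\one_\eta\E_{w_2})$, where $\eta_s=\l_s+2-b$. Now $\E_s\F_s\one_\eta$ is a summand of $\F_s\E_s\one_\eta\oplus\bigoplus_{[\max(\eta_s,0)]}\one_\eta$.

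By (K4) there are no maps of negative degree from $\E_{u'}$ to $\E_{w_1w_2}$. So the copies of $\one_\eta$ contribute only in degrees at least $\l_s+1-(\eta_s-1)=b$. The remaining summand contributes
$$q^{\l_s+1}P(\E_{u'},\F_s\E_w)=q^{\l_s+\nu_s+2}P_{\nu+\a_s}(su',w).$$
The proof with the arguments exchanged is identical.
\end{proof}

\begin{Proposition}\label{prop:hom}
Let $\l\in X$ and $\mu=\l+\a_S$. At least one of the following holds. In {\rm (a)} and {\rm (b)}, the letters $i,j$ denote the elements of $S\setminus\{k\}$ in either order.
\begin{enumerate}
\item[(a)] There is $k\in S$ with $\mu_k\ge1$ such that $f\mapsto\F_kf$ is a bijection
$$\Hom^{d_{ij}}(\one_\mu\E_i\E_j,\one_\mu\E_j\E_i)\to\Hom^{d_{ij}}(\F_k\one_\mu\E_i\E_j,\F_k\one_\mu\E_j\E_i).$$
\item[(b)] There is $k\in S$ with $\l_k\le-1$ such that $f\mapsto f\F_k$ is a bijection
$$\Hom^{d_{ij}}(\E_i\E_j\one_\l,\E_j\E_i\one_\l)\to\Hom^{d_{ij}}(\E_i\E_j\one_\l\F_k,\E_j\E_i\one_\l\F_k).$$
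\item[(c)] $\E_w\one_\l=0$ for every ordering $w$ of $S$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $m=\la\mu,\a_S\ra$, and suppose first that $m\ge1$. Label $S$ so that $\mu_k\ge\mu_j\ge\mu_i$. Then
\begin{equation}\label{eq:pos}
\mu_k\ge1,\qquad\mu_k+\mu_j\ge1,\qquad\mu_k+\mu_j+\mu_i\ge1.
\end{equation}
The map in (a) is injective by Lemma \ref{lem:faithful}. For $A,B$ with target $\mu$, formula \eqref{eq:adj} and (K2) give
$$P(\F_kA,\F_kB)=(1+q^2+\dots+q^{2\mu_k-2})P(A,B)+q^{2\mu_k}P(\E_kA,\E_kB).$$
So by (K4) it is enough to show that $G(\mu)=q^{2\mu_k}P_{\mu+\a_k}(kij,kji)$ has no terms of degree at most $d_{ij}$, and likewise with the arguments exchanged.

Apply Lemma \ref{lem:move} three times, with $s=j$, then $s=i$, then $s=k$. The three exponents $2\nu_s+e_s$ are
$$2\mu_j+d_{ij}-d_{jk},\qquad 2\mu_i-e_i,\qquad 2(\mu+\a_S)_k+e_k,$$
and in the last step $b=e_k$. We obtain
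$$G(\mu)\le q^{2\mu_k}R_1+q^{2(\mu_k+\mu_j)+d_{ij}-d_{jk}}R_2+q^{2m}R_3+q^{2m}G(\mu+\a_S)$$
with $R_1,R_2,R_3\in\Z_{\ge0}[[q]]$. By \eqref{eq:pos}, the first three terms lie in degrees greater than $d_{ij}$. Since $\la\a_S,\a_s\ra=2-e_s\ge0$ for $s\in S$, the inequalities \eqref{eq:pos} also hold for $\mu+\a_S$, so we may iterate. Finally $G(\mu+r\a_S)=0$ for large $r$, because the weights are bounded above. The same estimate holds with the arguments exchanged. This proves (a).

Next suppose that $m\le0$ and that $S$ is not a triangle. Then $S$ is of finite type and $\la\l,\a_S\ra=m-\la\a_S,\a_S\ra<0$. Reversing the composition of 1-morphisms and negating all weights preserves (K1)--(K4), and turns the preceding argument into a proof of (b). The iteration now stops because $\l-r\a_S$ is not a weight for large $r$. Indeed, the longest element of the Weyl group of $S$ sends $-\a_S$ to $\a_S$.

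Finally suppose that $m\le0$ and that $S$ is a triangle. By Lemma \ref{lem:level}, every weight $\nu\in\l+\sum_{s\in S}\Z\a_s$ has $\nu_s=0$ for all $s\in S$. No two such weights differ by some $\a_s$ with $s\in S$, so (c) holds.
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}

We first construct crossings satisfying every relation except (R3) for three distinct vertices (Step 1). Using mates (Step 2), we prove the remaining relation up to a scalar (Step 3). These scalars form a cocycle on a cubical complex (Step 4) whose components are contractible (Step 5). So they can be removed by rescaling (Step 6).

\subsection{Step 1: Relations involving at most two vertices}
Let $i<j$. If $d_{ij}=1$, put $\tau_{ij}=T_{ij}$ and $\tau_{ji}=T'$ as in Lemma \ref{lem:deform}. If $d_{ij}=0$, let $\tau_{ij}$ be any isomorphism and let $\tau_{ji}$ be its inverse. By Lemma \ref{lem:deform}, relations (R1) and (R2) hold for distinct vertices.

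Now fix $i$ and write $\D=\E_i^{(2)}$. Let $\iota:\D\to\E_i\E_i$ and $\pi:\E_i\E_i\to\D$ be the inclusion and projection of degree $-1$. Then $\pi\iota=0$. Since $x_1+x_2=\partial_{\Lambda_i}(\E_i\E_i)$ commutes with all 2-morphisms, we have $\pi x_1\iota=-\pi x_2\iota$. This map is invertible by (vi), and we scale $\pi$ so that $\pi x_1\iota=1$. Define $\tau_{ii}=\iota\pi$, so that $\tau_{ii}^2=0$.

The pair $(\iota,x_1\iota)$ identifies $\E_i\E_i$ with a sum of two shifts of $\D$. In these coordinates
\begin{equation}\label{eq:matrices}
\tau_{ii}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
x_1=\begin{pmatrix}0&b\\1&e\end{pmatrix},\qquad
x_1+x_2=\begin{pmatrix}z&0\\0&z\end{pmatrix},
\end{equation}
where $b,e,z$ are endomorphisms of $\D$ and $z=\partial_{\Lambda_i}(\D)$.

\begin{Proposition}\label{prop:two}
These crossings satisfy {\rm (R1)} and {\rm (R2)}, and they satisfy {\rm (R3)} whenever $i,j,k$ are not all distinct.
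\end{Proposition}
\begin{proof}
\emph{The words $iij$ and $jii$, where $i\neq j$.}
Write $\phi=\tau_1\tau_2:\E_i\E_i\E_j\to\E_j\E_i\E_i$ as a $2\times2$ matrix of maps $\D\E_j\to\E_j\D$. Its lower left entry has degree $2d_{ij}-2$, so it vanishes by (K4). Moreover $\phi$ intertwines the dots on the first $\E_i$. Comparing first columns in this identity, using \eqref{eq:matrices}, shows that the upper right entry is zero and that the diagonal entries are equal. Hence $\phi$ intertwines the maps $\tau_{ii}$, which is (R3). The same argument applies to $\psi=\tau_2\tau_1:\E_j\E_i\E_i\to\E_i\E_i\E_j$.

\emph{Relation {\rm (R1)} for $i=j$.}
Let $f=[\tau_{ii},x_1x_2]\in\End(\E_i\E_i\one_\l)$, and choose a neighbour $j$ of $i$. The endomorphism $\psi\phi=(x_1-x_3)(x_2-x_3)$ of $\E_i\E_i\E_j$ commutes with $\tau_1$. So do $x_3$ and $x_1+x_2$. Hence $f\E_j=0$. Using $\phi\psi$ in the same way gives $\E_jf=0$.

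Either $\l_j\ge1$ or $(\l+2\a_i)_j\le-1$, so $f=0$ by Lemma \ref{lem:faithful}. Thus the lower left entry $z-e$ of $x_1x_2$ is zero. With $e=z$, relation (R1) is immediate from \eqref{eq:matrices}.

\emph{The word $iii$.}
By (K3) and (K4), $\E_i^3$ has no endomorphisms of degree $-8$. So a product of four crossings is zero. Consider $\tau_2\tau_1\tau_2x_1\tau_1$. Moving the dot to the right by (R1) gives $\tau_2\tau_1\tau_2$. Moving it to the left gives $\tau_1\tau_2\tau_1$.

\emph{The word $iji$, where $i\ne j$.}
If $d_{ij}=0$, the relation follows from that for $iij$ by composing with invertible crossings. Let $d_{ij}=1$, and consider the degree zero maps
\begin{align*}
p&=(\E_j\pi)\tau_1:\E_i\E_j\E_i\to\E_j\D, & r&=\tau_1(\E_j\iota):\E_j\D\to\E_i\E_j\E_i,\\
p'&=(\pi\E_j)\tau_2:\E_i\E_j\E_i\to\D\E_j, & r'&=\tau_2(\iota\E_j):\D\E_j\to\E_i\E_j\E_i.
\end{align*}
By (R2) we have $pr=t_{ij}$ and $p'r'=-t_{ij}$. By (K4) we have $pr'=0$ and $p'r=0$. So $t_{ij}(rp-r'p')$ is an idempotent with image $\E_j\D\oplus\D\E_j$. This image is isomorphic to the whole of $\E_i\E_j\E_i$ by (K3). As Hom spaces are finite dimensional, the idempotent is the identity. Since $rp=\tau_1\tau_2\tau_1$ and $r'p'=\tau_2\tau_1\tau_2$, this is (R3).
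\end{proof}

The proof applies equally if, for each $\l$ and each $i<j$, we replace $(\tau_{ij},\tau_{ji})$ on $\one_\l$ by $(c\tau_{ij},c^{-1}\tau_{ji})$ with $c\in\k^\times$. We call this a {\bf rescaling}.

\subsection{Step 2: Mates}
We use two published results. The first is \cite[Theorem 1.1]{CL}. It says that an integrable graded idempotent complete 2-category satisfying (K1) and (K2), with finite dimensional Hom spaces, with each $\End(\one_\l)$ non-negatively graded and spanned by the identity in degree zero, and with a quiver Hecke action on the $\E$s, is a 2-representation of the Khovanov-Lauda 2-category. The second is the main theorem of \cite{B}, which identifies this 2-category with Rouquier's. It constructs the adjunction $\F_k\dashv\E_k$ from the adjunction $\E_k\dashv\F_k$, the dot $x_k$ and the crossing $\tau_{kk}$ alone.

Fix adjunctions $\E_k\dashv\F_k$ for all $k$. They are unique up to scalars, and Rouquier's relations are unaffected by these scalars. By Proposition \ref{prop:two}, the two results apply to each pair of vertices $\{i,k\}$, and the resulting adjunction $\F_k\dashv\E_k$ does not depend on $i$.

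Let $w$ be a word not containing $k$. Let $\tau_{k,w}:\E_k\E_w\to\E_w\E_k$ and $\tau_{w,k}:\E_w\E_k\to\E_k\E_w$ be the evident products of crossings. Their mates under the two adjunctions are maps
$$\sigma_w:\E_w\F_k\to\F_k\E_w,\qquad\sigma'_w:\F_k\E_w\to\E_w\F_k.$$
For a single letter $i$, the mixed relations of \cite{CL} say that $\sigma_i$ is invertible and that $\sigma'_i=c_{ik}\sigma_i^{-1}$, where $c_{ik}=\pm1$ does not depend on the weight. Mates respect concatenation. So $\sigma'_w=\pm\sigma_w^{-1}$, with a sign depending neither on the weight nor on the order of the letters.

Let $w'$ be a rearrangement of $w$. For $f:\E_w\one_\l\to\E_{w'}\one_\l$ put
$$\Theta(f)=\sigma_{w'}\circ(f\F_k)\circ\sigma_w^{-1}.$$
This operation respects composition.

\begin{Lemma}\label{lem:mates}
For $f$ as above and $g:\E_w\one_{\l+\a_k}\to\E_{w'}\one_{\l+\a_k}$, the following are equivalent:
\begin{enumerate}
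\item $(g\E_k)\circ\tau_{k,w}=\tau_{k,w'}\circ(\E_kf)$,
\item $\tau_{w',k}\circ(g\E_k)=(\E_kf)\circ\tau_{w,k}$,
\item $\F_kg=\Theta(f)$.
\end{enumerate}
In particular $\Theta(x)=\F_kx$ for every dot $x$.
\end{Lemma}
\begin{proof}
The mate of (1) is $(\F_kg)\sigma_w=\sigma_{w'}(f\F_k)$. The mate of (2) is $\sigma'_{w'}(\F_kg)=(f\F_k)\sigma'_w$. Both are equivalent to (3). Dots satisfy (1) by (R1).
\end{proof}

\begin{Lemma}\label{lem:square}
Let $i\ne j$, and consider the crossings between $\E_i\E_j\one_\l$ and $\E_j\E_i\one_\l$. Either there are no non-zero maps between these two 1-morphisms, in either direction, or at least one of $\tau_{ji}\tau_{ij}$ and $\tau_{ij}\tau_{ji}$ is non-zero.
\end{Lemma}
\begin{proof}
Suppose there is a non-zero map. Then both 1-morphisms are non-zero, which settles the case $d_{ij}=0$. Let $d_{ij}=1$. We must show that $x_i-x_j$ is non-zero on one of them.

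If $\l_i\le-1$ then $(\l+\a_j)_i\le-2$. Since $\E_j\one_\l\ne0$, the remark before Lemma \ref{lem:faithful} gives $\D\E_j\one_\l\ne0$. On this 1-morphism $(\pi\E_j)(x_2-x_3)(\iota\E_j)=-1$. Hence $x_i\ne x_j$ on $\E_i\E_j\one_\l$.

If $\l_i\ge0$ then $(\l+\a_i)_i\ge2$. Since $\E_j\one_{\l+\a_i}\ne0$, we get $\E_j\D\one_{\l-\a_i}\ne0$. On this 1-morphism $(\E_j\pi)(x_2-x_1)(\E_j\iota)=1$. Hence $x_i\ne x_j$ on $\E_j\E_i\one_\l$.
\end{proof}

\subsection{Step 3: Three distinct vertices}

\begin{Proposition}\label{prop:three}
Fix $\l$ and a three-element set $S\subset I$. There is $\omega\in\k^\times$ such that, for every ordering $w$ of $S$,
$$\tau_1\tau_2\tau_1=\omega^{\pm1}\,\tau_2\tau_1\tau_2\quad\text{on }\E_w\one_\l.$$
The exponent is $+1$ for the cyclic rotations of the increasing ordering, and $-1$ for the other three orderings.
\end{Proposition}
\begin{proof}
Let $c\in\k^\times$. Apply Lemma \ref{lem:mates} with $g=\tau_{ij}$ and $f=c\tau_{ij}$. It shows that the relation $\tau_1\tau_2\tau_1=c\,\tau_2\tau_1\tau_2$ holds on $kij$ if and only if it holds on $ijk$, and if and only if $\F_k\tau_{ij}=c\,\Theta(\tau_{ij})$. The first equivalence is valid for any labelling of $S$, so the relation depends only on the cyclic order. It therefore suffices to find one $k\in S$ and scalars $a,b$ with $ab=1$ such that
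$$\Theta(\tau_{ij})=a\,\F_k\tau_{ij},\qquad\Theta(\tau_{ji})=b\,\F_k\tau_{ji}.$$

We use Proposition \ref{prop:hom}. In case (c) there is nothing to prove. Consider case (a), and apply Lemma \ref{lem:square} at $\l+\a_k$. In its first alternative all four maps above are zero, and we take $a=b=1$.

In its second alternative, $\tau_{ij}$ and $\tau_{ji}$ are non-zero, so they span their Hom spaces by (K4). Thus $a$ and $b$ exist by (a). Let $y$ be a double crossing which is non-zero at $\l+\a_k$. Since $\Theta$ respects composition, $\Theta(y)=ab\,\F_ky$. Since $y$ is a polynomial in the dots, $\Theta(y)=\F_ky$. Finally $\F_ky\ne0$ by Lemma \ref{lem:faithful}. Hence $ab=1$.

In case (b), apply Lemma \ref{lem:square} at $\l$ and argue in the same way with the inverse conjugation $\F_kg\mapsto\sigma_{w'}^{-1}(\F_kg)\sigma_w$.
\end{proof}

\subsection{Step 4: The obstruction cocycle}
For $\l\in X$ and any $S\subset I$, let $(\l,S)$ denote the cube $\l+\sum_{s\in S}[0,1]\a_s$ in $X\otimes\mathbb R$. Its bottom is $\l$ and its top is $\l+\a_S$. Its lower and upper facets in the direction $k\in S$ are $(\l,S\setminus\{k\})$ and $(\l+\a_k,S\setminus\{k\})$.

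Let $w$ be an ordering of $S$. A reduced expression for the longest permutation gives a product of crossings which reverses $\E_w\one_\l$. By Proposition \ref{prop:three}, this {\bf reversal} is independent of the expression up to a non-zero scalar. Call $(\l,S)$ {\bf present} if the reversal of the increasing word is non-zero. The present vertices are exactly the weights.

\begin{Lemma}\label{lem:cone}
Every facet of a present cube is present. Conversely, let $k\in S$. The cube $(\l,S)$ is present in each of the following cases:
\begin{enumerate}
\item its upper facet in the direction $k$ is present and $(\l+\a_S)_k\ge1$;
\item its lower facet in the direction $k$ is present and $\l_k\le-1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $w$ be an ordering of $S\setminus\{k\}$, with reverse $w'$. Let $f$ and $g$ be its reversals on the lower and upper facets. The two sides of Lemma \ref{lem:mates}(1) are both reversals of $kw$. Taking mates, the reversal of $kw$ is non-zero if and only if $\F_kg\ne0$, and if and only if $f\F_k\ne0$. The two sides of Lemma \ref{lem:mates}(2) give the same criteria for $wk$.

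So the non-vanishing of a reversal depends only on the cyclic order, and we may rotate any letter $k$ to the front. The first claim follows from the criteria just given. The second follows from them together with Lemma \ref{lem:faithful}.
\end{proof}

Thus the present cubes form a cubical complex $\Sigma$. On each present 3-cube the scalar $\omega$ is uniquely determined, so we obtain a cochain $\omega\in C^3(\Sigma;\k^\times)$. On all other 3-cubes, both terms in (R3) vanish for the increasing word. They then vanish for all six words, since the proof of Proposition \ref{prop:three} shows that the six reversals are either all zero or all non-zero.

\begin{Lemma}\label{lem:cocycle}
The cochain $\omega$ is a cocycle. Rescaling by $c\in C^2(\Sigma;\k^\times)$ multiplies it by the coboundary of $c$.
\end{Lemma}
\begin{proof}
Write $s^+$ and $s^-$ for the upper and lower facets of a cube in the direction $s$. On the word $ijk$ with $i<j<k$, the crossings in $\tau_1\tau_2\tau_1$ lie on the squares $i^+,j^-,k^+$. Those in $\tau_2\tau_1\tau_2$ lie on $i^-,j^+,k^-$. This proves the second claim.

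Now consider a present 4-cube, with directions labelled $1<2<3<4$. Take the reversal in which the pairs of strands cross in the order $12,13,23,14,24,34$. Up to commuting distant crossings, there are two ways to turn it into the reversal with the opposite order of crossings. One applies braid moves to the triples $123,124,134,234$, which lie on the facets $4^+,3^-,2^+,1^-$. The other applies them to $234,134,124,123$, which lie on $1^+,2^-,3^+,4^-$. Since the reversal is non-zero,
$$\omega(4^+)\omega(3^-)\omega(2^+)\omega(1^-)=\omega(4^-)\omega(3^+)\omega(2^-)\omega(1^+).$$
This is the cocycle condition.
\end{proof}

\subsection{Step 5: Contractibility}

\begin{Proposition}\label{prop:contract}
Every connected component $\Sigma^0$ of $\Sigma$ is contractible.
\end{Proposition}
\begin{proof}
\emph{Choice of a base point.}
Let $\Gamma'$ be a connected component of $\Gamma$ which is not of finite type. Suppose that a weight $\l$ has $\l_k=0$ for all $k\in\Gamma'$. For $k\in\Gamma'$, Lemma \ref{lem:level} shows that $\l+\a_k$ is not a weight. Neither is its reflection $\l-\a_k$. Edges in the other directions do not change the numbers $\l_k$ for $k\in\Gamma'$. So there are two possibilities. Either $\Sigma^0$ has no edges in the directions of $\Gamma'$, or $\la\l,u_{\Gamma'}\ra>0$ at every vertex of $\Sigma^0$. In the second case we call $\Gamma'$ active.

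Choose $\Lambda$ with $\Lambda-\l\in Q_+$ for all vertices $\l$ of $\Sigma^0$. Let $\l^0$ be a maximal vertex. It is dominant by Lemma \ref{lem:cone}(2). Among the elements $\gamma\in Q_+$ which are supported on the finite type components of $\Gamma$ and have $\l^0-\gamma$ dominant, choose a maximal one $\gamma^0$. For a large integer $M$ put
$$p=\l^0-\gamma^0-M\sum_{\Gamma'\text{ active}}u_{\Gamma'}.$$
This element is dominant. Write each vertex as $\l=p+\sum_kn_k\a_k$. Let $\Sigma_M\subset\Sigma^0$ be the full subcomplex on the vertices with $n_k\ge0$ for all $k$ in active components. These subcomplexes increase with $M$ and exhaust $\Sigma^0$. So it suffices to show that $\Sigma_M$ is contractible for large $M$.

\emph{The Morse function.}
The function $\sum_k|n_k|$ is affine on each cube, takes non-negative integer values at vertices, and is non-constant on edges. The descending link of a vertex $\l$ is the simplicial complex formed by the sets $S\subset\{k:n_k\ne0\}$ for which the cube spanned at $\l$ by the vectors $-\operatorname{sgn}(n_s)\a_s$, $s\in S$, is present.

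We will show that for $\l\ne p$ this link is a non-empty cone. It follows that every vertex descends to $p$. By the Morse lemma of Bestvina-Brady \cite{BB}, $\Sigma_M$ is then built from the point $p$ by coning off contractible complexes, so it is contractible. Put $\beta=\sum_{n_k>0}n_k\a_k$.

\emph{The case $\beta=0$.}
Here $p-\l$ is a non-zero element of $Q_+$ supported on the finite type components. By the choice of $\gamma^0$, some $k$ has $\l_k\le-1$. Since $p$ is dominant, $n_k<0$. All the descending cubes have bottom $\l$, so $k$ is a cone point by Lemma \ref{lem:cone}(2).

\emph{The case $\beta\ne0$.}
We claim that some $k$ with $n_k>0$ has $\la p+\beta,\a_k\ra\ge1$. Let $J$ be a connected component of the support of $\beta$, and let $\beta_J$ be the corresponding part of $\beta$. If $J$ is of finite type, then
$$\la p+\beta,\beta_J\ra=\la p,\beta_J\ra+\la\beta_J,\beta_J\ra>0,$$
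and the claim follows.

Otherwise $J$ lies in an active component $\Gamma'$. No $n_l$ with $l\in\Gamma'$ is negative, so $\la p+\beta,\a_k\ra=\l_k$ for $k\in J$. It is therefore enough to show that $\la\l,u_J\ra>0$. If $J=\Gamma'$, this holds because $\Gamma'$ is active. If not, choose $j\in\Gamma'\setminus J$ adjacent to $J$. Then $n_j=0$, so the coefficient of $\a_j$ in $\Lambda-\l\in Q_+$ is at least $M$. Since $\la\a_l,u_J\ra\le0$ for all $l$, and $\la\a_j,u_J\ra\le-1$, we get
$$\la\l,u_J\ra\ge\la\Lambda,u_J\ra+M.$$
There are finitely many $J$, so for large $M$ this is always positive. The claim is proved.

The top of any descending cube has the form $p+\beta-\gamma$, where $\gamma\in Q_+$ is supported on $\{l:n_l<0\}$. Its pairing with $\a_k$ is therefore at least $\la p+\beta,\a_k\ra\ge1$. So $k$ is a cone point by Lemma \ref{lem:cone}(1).
\end{proof}

\subsection{Step 6: Existence and uniqueness of the crossings}
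By Proposition \ref{prop:contract} we have $H^3(\Sigma;\k^\times)=0$. By Lemma \ref{lem:cocycle} we can therefore rescale the crossings so that $\omega=1$. Then (R3) holds for three distinct vertices, in all six orders, by Proposition \ref{prop:three}. The other relations hold by Proposition \ref{prop:two}. Applying \cite[Theorem 1.1]{CL} to the whole of $\Gamma$ gives the 2-representation.

Now let $\tau'$ be another system of crossings for the same dots. By (K4), $\tau'_{ii}$ is a multiple of $\tau_{ii}$, and (R1) forces them to be equal. By (K4), (R2) and Lemma \ref{lem:square}, the remaining crossings differ by a rescaling $c\in C^2(\Sigma;\k^\times)$. Both systems have $\omega=1$, so $c$ is a cocycle. Since $H^2(\Sigma;\k^\times)=0$, it is the coboundary of a function on edges. This function gives scalar automorphisms of the $\E_i\one_\l$ which conjugate $\tau$ into $\tau'$. Theorem \ref{thm:main} is proved.

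\section{Actions on other categories}

Coherent sheaves entered the proof only through (K1)--(K4), the classes $\partial_v$, condition (vi) and Lemma \ref{lem:deform}(2). So the same argument proves the following criterion.

\begin{Theorem}
Let $\K$ be a graded, $\k$-linear, idempotent complete 2-category with objects $\l\in X$ and 1-morphisms satisfying {\rm (K1)--(K4)}. Suppose that the set of $\l$ with $\one_\l\ne0$ is bounded above. Suppose also that we are given $\theta_i\in\End^2(\one_\l)$ for all $i$ and $\l$, and put $x_i=\theta_i\E_i-\E_i\theta_i$. Assume that
\begin{enumerate}
\item $\theta_i\E_j=\E_j\theta_i$ for $i\ne j$;
\item the map $\E_ix_i:\E_i\E_i\to\E_i\E_i\la2\ra$ is an isomorphism on the summands $\E_i^{(2)}\la1\ra$;
\item if $d_{ij}=1$, there are maps of degree one in both directions between $\E_i\E_j\one_\l$ and $\E_j\E_i\one_\l$ whose two composites equal $x_i-x_j$.
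\end{enumerate}
Then the conclusions of Theorem \ref{thm:main} hold for $\K$. \qed
\end{Theorem}

\end{document}
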